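\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{dsfont}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\comp}{\circ}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\uu}{\mathrm{u}}
\newcommand{\is}[2]{\left\langle{#1}\,\middle|\,{#2}\right\rangle}
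\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\mathbin{\overline{\otimes}}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\rQ}{\mathrm{Q}}
\newcommand{\ww}{\mathrm{W}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\Lone}{\mathsf{L}^1}
\newcommand{\Ltwo}{\mathsf{L}^2}
\newcommand{\Linf}{\mathsf{L}^{\!\infty}}

\numberwithin{equation}{section}

\title[Closed quantum subgroups]{On the two notions of a closed quantum subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{locally compact quantum group, closed quantum subgroup, Herz restriction theorem, standard implementation, coamenability}
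\subjclass[2020]{46L67, 43A30}

\begin{document}

\begin{abstract}
A closed subgroup of a locally compact quantum group can be defined by a surjection of $\mathrm{C}^*$-algebras (Woronowicz) or by an inclusion of the dual von Neumann algebras (Vaes). Daws, Kasprzak, Skalski and So{\l}tan asked whether these definitions agree. We prove that they agree for every subgroup whose dual is coamenable, inside an arbitrary second countable locally compact quantum group. More generally, a subgroup which is closed in the sense of Woronowicz is closed in the sense of Vaes if and only if some non-zero representation of the ambient quantum group has tempered restriction to it. Both results follow from a theorem valid for all subgroups: the restriction of the regular representation, tensored with any tempered representation, is contained in a multiple of the regular representation of the subgroup. We do not decide whether the temperedness condition always holds.
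\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If $H$ is a closed subgroup of a locally compact group $G$, then restriction of functions maps $\C_0(G)$ onto $\C_0(H)$. By a theorem of Herz (\cite{Herz}) it also maps the Fourier algebra of $G$ onto that of $H$, so that the group von Neumann algebra of $H$ embeds into that of $G$. For locally compact quantum groups each of these two facts has been turned into a definition. The first leads to subgroups which are \emph{closed in the sense of Woronowicz}, and the second to subgroups which are \emph{closed in the sense of Vaes}. The first condition is usually the one that can be read off from generators and relations. The second is the one needed for the theory of induction and imprimitivity (\cite{VaesInduction}).

The two notions were compared by Daws, Kasprzak, Skalski and So{\l}tan in \cite{DKSS}. They showed that closedness in the sense of Vaes implies closedness in the sense of Woronowicz and left the converse as an open problem (Question \ref{q:main}). They proved the converse when the ambient quantum group $\GG$ is classical, dual to a classical group or discrete, and when the subgroup $\HH$ is compact. Daws showed that the maximal classical subgroup is always closed in the sense of Vaes (\cite{Daws}), which covers classical $\HH$. Kasprzak, Khosravi and So{\l}tan proved that the converse holds precisely when the action of $\HH$ on $\Linf(\GG)$ is integrable (\cite{KKS}). Classically integrability comes from functions of compact support, and a general quantum group offers no known substitute for them. As far as we know, the problem was open even when $\HH$ is the dual of $\operatorname{SU}_q(2)$.

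In this paper we answer the question affirmatively for all $\HH$ such that $\hh{\HH}$ is coamenable, with no assumption on $\GG$ other than second countability (Corollary \ref{cor:coamenable}). Neither quantum group needs to be regular, unimodular or of Kac type. For arbitrary $\HH$ we show that integrability can be replaced by a much weaker requirement: it is enough that one non-zero representation of $\GG$ has tempered restriction to $\HH$ (Theorem \ref{thm:main}). This falls short of a solution for all $\HH$, because we do not know whether such a representation always exists. Section \ref{sect:limits} explains where our method stops.

The scheme of the proof resembles one in the work of Krajczok and So{\l}tan on inner scaling automorphisms (\cite[Theorem 3.3]{KS}). To show that certain scaling groups are not inner, they pass to the standard form of $\Linf(\GG\times\GG)$. There they find vectors whose frequencies tend to infinity and whose norms stay bounded below, but which all satisfy one and the same continuity estimate, and this is contradictory. We work in the standard form of $\Linf(\hh{\GG}\times\hh{\HH})$. Our vectors represent product states $\theta\tens\nu$ with $\theta$ fixed and $\nu$ varying, and the continuity estimate does not depend on $\nu$ (Proposition \ref{prop:uniform}). Closedness in the sense of Woronowicz says that such an estimate must fail if the convolutions $\theta*\nu$ escape to a singular state, so they cannot escape (Lemma \ref{lem:nonsingular}).

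Two ideas are borrowed. The estimate is moved from the product to $\hh{\HH}$ by the interpolation argument which Petz used to prove monotonicity of quasi-entropies (\cite{Petz}); we apply it to the dual weights of Vaes (\cite{VaesImplementation}). A commutative model for Lemma \ref{lem:nonsingular} is the fact that the group of quasi-invariance of a singular measure on the circle is a null set for every Rajchman measure (cf.~\cite{HMP}).

Section \ref{sect:hom} collects the facts about homomorphisms that we need. The main results are stated and proved in Section \ref{sect:main}, and Section \ref{sect:examples} contains examples.

All locally compact quantum groups in this paper are second countable, so their von Neumann algebras have faithful normal states. We follow the conventions of \cite{KV,KVvN}. For a locally compact quantum group $\AAA$ the algebra $\Linf(\AAA)$ acts on the GNS space $\Ltwo(\AAA)$ of the left Haar weight $\ph_\AAA$, and the multiplicative unitary $\ww^\AAA$ satisfies
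\begin{equation}\label{eq:W}
\Delta_\AAA(x)=(\ww^\AAA)^*(\I\tens x)\ww^\AAA,\qquad
(\omega\tens\id)\bigl((\ww^\AAA)^*\bigr)\Lambda_{\ph_\AAA}(y)=\Lambda_{\ph_\AAA}\bigl((\omega\tens\id)\Delta_\AAA(y)\bigr)
\end{equation}
for $x\in\Linf(\AAA)$, $y\in\fN_{\ph_\AAA}$ and $\omega\in\Lone(\AAA)$. The elements $\lambda_\AAA(\omega)=(\omega\tens\id)\ww^\AAA$ are norm dense in $\C_0(\hh{\AAA})$, and $\Linf(\AAA)\cap\Linf(\hh{\AAA})'=\CC\I$. The modular conjugation and modular operator of $\ph_\AAA$ are $J_\AAA$ and $\nabla_\AAA$, and those of the dual weight $\hh{\ph}_\AAA$ are $\hh{J}_\AAA$ and $\hh{\nabla}_\AAA$. For any other n.s.f.~weight $\chi$ we write $J_\chi$, $\nabla_\chi$ and $T_\chi=J_\chi\nabla_\chi^{1/2}$. The reducing morphism $\C_0^\uu(\AAA)\to\C_0(\AAA)$ is denoted by $r_\AAA$, and $\AAA$ is \emph{coamenable} if $r_\AAA$ is injective. Scalar products are linear in the second variable and $\omega_{v,w}=\is{v}{\cdot\,w}$.

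The space $\Lone(\AAA)$ is a closed ideal of the convolution algebra $\C_0(\AAA)^*$. It equals $z_\AAA\C_0(\AAA)^*$ for a central projection $z_\AAA\in\C_0(\AAA)^{**}$. A state $\psi$ on $\C_0(\AAA)$ is \emph{singular} if $\psi(z_\AAA)=0$. A non-degenerate representation $\rho$ of $\C_0(\AAA)$ is \emph{normal} if it extends to a normal representation of $\Linf(\AAA)$. In general $\rho^{**}(z_\AAA)$ is the projection onto the largest normal subrepresentation of $\rho$. Finally, every normal state on $\Linf(\AAA)$ is given by a unique vector in the positive cone of $\Ltwo(\AAA)$ (\cite[Section IX.1]{Takesaki2}). We call it the \emph{standard vector} of the state. It is fixed by $J_\AAA$.

\section{Homomorphisms and some of their properties}\label{sect:hom}

We recall the following facts from \cite[Sections 6 and 12]{Kustermans} and \cite{MRW}. A \emph{homomorphism} from $\AAA$ to $\BB$ is a non-degenerate $*$-homomorphism $\gamma^\uu\colon\C_0^\uu(\BB)\to\M(\C_0^\uu(\AAA))$ which intertwines the coproducts. We put $\gamma=r_\AAA\comp\gamma^\uu$. Applying $\gamma$ to the universal lift of the first leg of $\ww^\BB$ gives the \emph{bicharacter}
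\[
U\in\M\bigl(\C_0(\AAA)\tens\C_0(\hh{\BB})\bigr),
\]
and homomorphisms correspond bijectively to bicharacters. The formula
\[
\alpha(x)=U^*(\I\tens x)U,\qquad x\in\Linf(\BB)
\]
defines an action $\alpha\colon\Linf(\BB)\to\Linf(\AAA)\vtens\Linf(\BB)$, and
\begin{subequations}
\begin{gather}
\alpha\comp r_\BB=(\gamma\tens r_\BB)\comp\Delta_\BB^\uu,\qquad(\alpha\tens\id)\ww^\BB=U_{13}\ww^\BB_{23},\label{eq:alpha1}\\
(\Delta_\AAA\tens\id)\comp\alpha=(\id\tens\alpha)\comp\alpha,\qquad(\id\tens\Delta_\BB)\comp\alpha=(\alpha\tens\id)\comp\Delta_\BB.\label{eq:alpha2}
\end{gather}
\end{subequations}
Homomorphisms intertwine scaling groups, so $(\tau_t^\AAA\tens\tau_t^{\hh{\BB}})U=U$. These two scaling groups are implemented by $\hh{\nabla}_\AAA^{\ii t}$ and $\nabla_\BB^{\ii t}$, and hence
\begin{equation}\label{eq:commute}
U\bigl(\hh{\nabla}_\AAA^{\ii t}\tens\nabla_\BB^{\ii t}\bigr)=\bigl(\hh{\nabla}_\AAA^{\ii t}\tens\nabla_\BB^{\ii t}\bigr)U,\qquad t\in\RR.
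\end{equation}
For $\omega\in\Lone(\AAA)$ the map $(\omega\tens\id)\comp\alpha$ sends $\C_0(\BB)$ into itself, so for $\nu\in\C_0(\BB)^*$ we may define
\[
\omega*\nu=\nu\comp(\omega\tens\id)\comp\alpha\in\C_0(\BB)^*.
\]
This functional is a state if $\omega$ and $\nu$ are states, and it is normal if $\nu$ is normal.

Besides a given homomorphism from $\AAA$ to $\BB$ we will use the inclusion of $\AAA$ into $\AAA\times\BB$ as the first factor. Its bicharacter is $\ww^\AAA\tens\I$ and its action is $\Delta_\AAA\tens\id$.

\begin{lemma}\label{lem:invariance}
Let $x\in\fN_{\ph_\BB}$ and $\omega\in\Lone(\AAA)$. Then $(\omega\tens\id)\alpha(x)\in\fN_{\ph_\BB}$ and
\[
\Lambda_{\ph_\BB}\bigl((\omega\tens\id)\alpha(x)\bigr)=(\omega\tens\id)(U^*)\Lambda_{\ph_\BB}(x).
\]
\end{lemma}

\begin{proof}
We may assume that $\omega$ is a state. By \eqref{eq:alpha2}, for $\omega'\in\Lone(\BB)$ and $y\in\Linf(\BB)$ we have
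\begin{equation}\label{eq:assoc}
(\omega'\tens\id)\Delta_\BB\bigl((\omega\tens\id)\alpha(y)\bigr)=\bigl((\omega*\omega')\tens\id\bigr)\Delta_\BB(y).
\end{equation}
Left invariance of $\ph_\BB$ holds for all positive elements, including those of infinite weight (\cite[Proposition 3.1]{KVvN}). So if we take for $\omega'$ a state, put $y=x^*x$ and apply $\ph_\BB$, we get $\ph_\BB\bigl((\omega\tens\id)\alpha(x^*x)\bigr)=\ph_\BB(x^*x)$. The first claim now follows from the Kadison--Schwarz inequality.

Next put $y=x$ in \eqref{eq:assoc} and apply $\Lambda_{\ph_\BB}$. By \eqref{eq:W} and \eqref{eq:alpha1} we obtain
\[
(\omega'\tens\id)\bigl((\ww^\BB)^*\bigr)\Lambda_{\ph_\BB}\bigl((\omega\tens\id)\alpha(x)\bigr)
=(\omega'\tens\id)\bigl((\ww^\BB)^*\bigr)(\omega\tens\id)(U^*)\Lambda_{\ph_\BB}(x).
\]
The operators $(\omega'\tens\id)\bigl((\ww^\BB)^*\bigr)$ have no common kernel, which proves the second claim.
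\end{proof}

Now consider a homomorphism from $\HH$ to $\GG$, given by $\pi\colon\C_0^\uu(\GG)\to\M(\C_0^\uu(\HH))$. It has a dual homomorphism from $\AAA=\hh{\GG}$ to $\BB=\hh{\HH}$, and we let $\gamma^\uu$, $\gamma$, $U$ and $\alpha$ refer to the dual one. The two are related by
\begin{equation}\label{eq:slices}
\overline{\bigl\{(\omega\tens\id)U\,\big|\,\omega\in\Lone(\hh{\GG})\bigr\}}^{\,\|\cdot\|}=r_\HH\bigl(\pi(\C_0^\uu(\GG))\bigr).
\end{equation}

\begin{definition}[{\cite[Section 3]{DKSS}}]\label{def:closed}
The homomorphism above identifies $\HH$ with a subgroup of $\GG$ which is
\begin{enumerate}
\item \emph{closed in the sense of Woronowicz} if $\pi(\C_0^\uu(\GG))=\C_0^\uu(\HH)$,
\item \emph{closed in the sense of Vaes} if $\gamma=\overline{\gamma}\comp r_{\hh{\HH}}$ for a normal injective unital $*$-homomorphism $\overline{\gamma}\colon\Linf(\hh{\HH})\to\Linf(\hh{\GG})$.
\end{enumerate}
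\end{definition}

In the first case the space \eqref{eq:slices} equals $\C_0(\HH)$.

Unitary representations of $\GG$ correspond to non-degenerate representations $\varrho$ of $\C_0^\uu(\hh{\GG})$. The regular representation corresponds to $r_{\hh{\GG}}$, and the \emph{restriction} of $\varrho$ to $\HH$ corresponds to $\varrho\comp\gamma^\uu$. In particular $\gamma$ is the restriction of the regular representation. A representation of $\HH$ is \emph{tempered} if it is weakly contained in the regular one, i.e.~if it factors through $r_{\hh{\HH}}$.

\section{Do the two notions coincide?}\label{sect:main}

The problem left open in \cite{DKSS} is the following.

\begin{question}\label{q:main}
Let $\HH$ be a subgroup of $\GG$ which is closed in the sense of Woronowicz. Is $\HH$ closed in the sense of Vaes?
\end{question}

\begin{theorem}\label{thm:main}
Let $\HH$ be a subgroup of $\GG$ which is closed in the sense of Woronowicz. Then the following are equivalent:
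\begin{enumerate}
\item\label{main1} $\HH$ is closed in the sense of Vaes,
\item\label{main2} the restriction to $\HH$ of the regular representation of $\GG$ is tempered,
\item\label{main3} the restriction to $\HH$ of some non-zero unitary representation of $\GG$ is tempered.
\end{enumerate}
\end{theorem}

If $\hh{\HH}$ is coamenable then all representations of $\HH$ are tempered, which gives

\begin{corollary}\label{cor:coamenable}
Let $\HH$ be a subgroup of $\GG$ which is closed in the sense of Woronowicz and assume that $\hh{\HH}$ is coamenable. Then $\HH$ is closed in the sense of Vaes.
\end{corollary}

Theorem \ref{thm:main} will be deduced from the next result, in which no temperedness of $\gamma$ is assumed. Its hypothesis is the quantum form of the statement that the dual map $\hh{\BB}\to\hh{\AAA}$ is proper.

\begin{theorem}\label{thm:proper}
Consider a homomorphism from $\AAA$ to $\BB$ with bicharacter $U$ and action $\alpha$, and assume that
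\begin{equation}\label{eq:proper}
(\omega\tens\id)U\in\C_0(\hh{\BB}),\qquad\omega\in\Lone(\AAA).
\end{equation}
Then for every non-degenerate representation $\sigma$ of $\C_0(\BB)$ the representation $(\id\tens\sigma)\comp\alpha$ of $\C_0(\BB)$ is normal.
\end{theorem}

For $\AAA=\hh{\GG}$ and $\BB=\hh{\HH}$ the representation $(\id\tens\sigma)\comp\alpha$ is, by \eqref{eq:alpha1}, the tensor product of the restricted regular representation $\gamma$ with the tempered representation $\sigma$. Normality means that it is contained in a multiple of the regular representation of $\HH$.

In Sections \ref{sect:standard} and \ref{sect:uniform} we work with an arbitrary homomorphism from $\AAA$ to $\BB$ and do not assume \eqref{eq:proper}. We abbreviate $\hh{J}_\AAA$, $\hh{\nabla}_\AAA$ and $\hh{\ph}_\AAA$ to $\hh{J}$, $\hh{\nabla}$ and $\hh{\ph}$.

\subsection{The standard implementation}\label{sect:standard}\hspace*{\fill}

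Let $\beta$ be an action of $\AAA$ on a von Neumann algebra $\rQ$ and let $\chi$ be an n.s.f.~weight on $\rQ$ with GNS space $\Ltwo(\rQ,\chi)$. The crossed product $\AAA\ltimes\rQ$ is the von Neumann algebra on $\Ltwo(\AAA)\tens\Ltwo(\rQ,\chi)$ generated by $\beta(\rQ)$ and $\Linf(\hh{\AAA})\tens\I$. We will use two results of Vaes.
\begin{itemize}
\item[(V1)] (\cite[Definition 3.4 and Proposition 3.10]{VaesImplementation}) The dual weight $\wt{\chi}$ on $\AAA\ltimes\rQ$ is n.s.f., and the given representation of $\AAA\ltimes\rQ$ is its GNS representation. The elements $(a\tens\I)\beta(x)$ with $a\in\fN_{\hh{\ph}}$ and $x\in\fN_\chi$ span a $\sigma$-strong$^*$--norm core for the GNS map, and
\[
\Lambda_{\wt{\chi}}\bigl((a\tens\I)\beta(x)\bigr)=\Lambda_{\hh{\ph}}(a)\tens\Lambda_\chi(x).
\]
\item[(V2)] (\cite[Definition 3.6 and Proposition 4.1]{VaesImplementation}) If the GNS spaces of different weights are identified by the uniqueness of the standard form, then the unitary $J_{\wt{\chi}}(\hh{J}\tens J_\chi)$ does not depend on $\chi$. It is called the \emph{standard implementation} of $\beta$.
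\end{itemize}

We need to know the standard implementation of $\alpha$. Identifications of this type go back to \cite[Proposition 4.3]{VaesImplementation} and are studied in \cite{Krajczok}. We include a proof for our case, whose first step adapts the proof of \cite[Lemma 3.3]{VaesImplementation}.

\begin{proposition}\label{prop:standard}
For every n.s.f.~weight $\chi$ on $\Linf(\BB)$ we have $J_{\wt{\chi}}=U^*(\hh{J}\tens J_\BB)$.
\end{proposition}

\begin{proof}
By (V2) it is enough to consider $\chi=\ph_\BB$. We first show that for $x\in\fN_\chi$ and $a\in\fN_{\hh{\ph}}$ the element $\alpha(x)(a\tens\I)$ belongs to $\fN_{\wt{\chi}}$ and
\begin{equation}\label{eq:otherorder}
\Lambda_{\wt{\chi}}\bigl(\alpha(x)(a\tens\I)\bigr)=U^*\bigl(\Lambda_{\hh{\ph}}(a)\tens\Lambda_\chi(x)\bigr).
\end{equation}
Let $b$ be an element of the Tomita algebra of $\ph_\AAA$. Put $v=\Lambda_{\ph_\AAA}(b)$ and $b'=J_\AAA\sigma^{\ph_\AAA}_{\ii/2}(b)J_\AAA\in\Linf(\AAA)'$. For $w\in\Ltwo(\AAA)$ we have $\Lambda_{\hh{\ph}}\bigl(\lambda_\AAA(\omega_{v,w})\bigr)=b'w$, and the elements $\lambda_\AAA(\omega_{v,w})$ obtained in this way span a $\sigma$-strong$^*$--norm core for $\Lambda_{\hh{\ph}}$. Since $\Lambda_{\wt{\chi}}$ is closed, it suffices to prove \eqref{eq:otherorder} for $a=\lambda_\AAA(\omega_{v,w})$.

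By \eqref{eq:W} and \eqref{eq:alpha2} we have $\alpha(x)_{23}\ww^\AAA_{12}=\ww^\AAA_{12}(\id\tens\alpha)\alpha(x)$. We apply $\omega_{v,w}$ to the first leg and insert an orthonormal basis $(e_k)$ of $\Ltwo(\AAA)$. This gives the $\sigma$-strong$^*$ convergent expansion
\[
\alpha(x)(a\tens\I)=\sum_k\bigl(\lambda_\AAA(\omega_{v,e_k})\tens\I\bigr)\,\alpha\bigl((\omega_{e_k,w}\tens\id)\alpha(x)\bigr).
\]
By (V1) and Lemma \ref{lem:invariance}, the map $\Lambda_{\wt{\chi}}$ sends the $n$-th partial sum to
\[
\sum_{k\leq n}b'e_k\tens(\omega_{e_k,w}\tens\id)(U^*)\Lambda_\chi(x)=(b'P_n\tens\I)U^*\bigl(w\tens\Lambda_\chi(x)\bigr),
\]
where $P_n$ is the projection onto the span of $e_1,\dotsc,e_n$. The operator $b'\tens\I$ commutes with $U$, so these vectors converge to $U^*\bigl(b'w\tens\Lambda_\chi(x)\bigr)$. Closedness of $\Lambda_{\wt{\chi}}$ now yields \eqref{eq:otherorder}.

Put $A=\hh{\nabla}\tens\nabla_\BB$. For $a\in\fN_{\hh{\ph}}\cap\fN_{\hh{\ph}}^*$ and $x\in\fN_\chi\cap\fN_\chi^*$, equation \eqref{eq:otherorder} shows that
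\[
T_{\wt{\chi}}\bigl(\Lambda_{\hh{\ph}}(a)\tens\Lambda_\chi(x)\bigr)
=\Lambda_{\wt{\chi}}\bigl(\alpha(x^*)(a^*\tens\I)\bigr)
=U^*(\hh{J}\tens J_\BB)A^{1/2}\bigl(\Lambda_{\hh{\ph}}(a)\tens\Lambda_\chi(x)\bigr).
\]
These vectors span a core for $A^{1/2}$, and therefore
\begin{equation}\label{eq:inclusion}
U^*(\hh{J}\tens J_\BB)A^{1/2}\subset T_{\wt{\chi}}.
\end{equation}

It remains to see that $\nabla_{\wt{\chi}}=A$. By \eqref{eq:commute} we have
\[
A^{\ii t}(a\tens\I)\alpha(x)A^{-\ii t}=\bigl(\sigma_t^{\hh{\ph}}(a)\tens\I\bigr)\alpha\bigl(\sigma_t^\chi(x)\bigr).
\]
So $\Ad(A^{\ii t})$ is an automorphism of the crossed product, and by (V1) it satisfies $\Lambda_{\wt{\chi}}(A^{\ii t}yA^{-\ii t})=A^{\ii t}\Lambda_{\wt{\chi}}(y)$ for all $y\in\fN_{\wt{\chi}}$. It follows that $A^{\ii t}$ commutes with $T_{\wt{\chi}}$ and hence with $\nabla_{\wt{\chi}}$. Thus the spectral projections $E_n$ of $A$ associated with the intervals $[\tfrac{1}{n},n]$ commute with $\nabla_{\wt{\chi}}$. By \eqref{eq:inclusion} the quadratic forms of $\nabla_{\wt{\chi}}$ and $A$ agree on the range of each $E_n$, and $E_n\nearrow\I$. Consequently $\nabla_{\wt{\chi}}=A$, and \eqref{eq:inclusion} gives $J_{\wt{\chi}}=U^*(\hh{J}\tens J_\BB)$.
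\end{proof}

\subsection{A uniform estimate from \texorpdfstring{$\AAA\times\BB$}{AxB}}\label{sect:uniform}\hspace*{\fill}

Fix a faithful normal state $\theta$ on $\Linf(\AAA)$. For classical groups the next proposition reflects the fact that the overlap of $\sqrt{\theta*\nu}$ with any of its translates is at least the corresponding overlap for $\sqrt{\theta}$.

\begin{proposition}\label{prop:uniform}
There exist $\omega\in\Lone(\AAA)$ and $c>0$ with the following property. If $\nu$ is a faithful normal state on $\Linf(\BB)$ and $\eta\in\Ltwo(\BB)$ is the standard vector of $\theta*\nu$, then
\[
\is{\eta}{(\omega\tens\id)(U^*)\eta}\geq c.
\]
\end{proposition}

\begin{proof}
Choose a non-zero $a\in\fN_{\hh{\ph}}\cap\fN_{\hh{\ph}}^*$ and put $u=\Lambda_{\hh{\ph}}(a)$. Let $\omega$ be the restriction of $\omega_{u,\hh{\nabla}^{1/2}u}$ to $\Linf(\AAA)$, and let $\xi$ and $\zeta$ be the standard vectors of $\theta$ and $\nu$.

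We compare two actions of $\AAA$. The first is $\alpha$ on $\Linf(\BB)$, with the faithful normal state $\psi=\theta*\nu$. The second is $\Delta_\AAA\tens\id$ on $\Linf(\AAA\times\BB)$, with the faithful normal state $\chi=\theta\tens\nu$, whose standard vector is $\xi\tens\zeta$. Since $\psi=\chi\comp\alpha$, the formula
\[
V(x\eta)=\alpha(x)(\xi\tens\zeta),\qquad x\in\Linf(\BB)
\]
defines an isometry $V\colon\Ltwo(\BB)\to\Ltwo(\AAA)\tens\Ltwo(\BB)$.

Let $j=\id\tens\alpha$, a normal $*$-homomorphism on $\B(\Ltwo(\AAA))\vtens\Linf(\BB)$. By \eqref{eq:alpha2},
\[
j\bigl((b\tens\I)\alpha(x)\bigr)=(b\tens\I\tens\I)(\Delta_\AAA\tens\id)\bigl(\alpha(x)\bigr),\qquad b\in\Linf(\hh{\AAA}),\;x\in\Linf(\BB),
\]
so $j$ maps the first crossed product into the second. By (V1) the equality $\Lambda_{\wt{\chi}}(j(y))=(\I\tens V)\Lambda_{\wt{\psi}}(y)$ holds for $y$ in a core for $\Lambda_{\wt{\psi}}$, and hence for all $y\in\fN_{\wt{\psi}}$. As $j$ preserves adjoints, we get $(\I\tens V)T_{\wt{\psi}}\subset T_{\wt{\chi}}(\I\tens V)$. In particular
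\[
\bigl\|\nabla_{\wt{\chi}}^{1/2}(\I\tens V)\Xi\bigr\|=\bigl\|\nabla_{\wt{\psi}}^{1/2}\Xi\bigr\|,\qquad\Xi\in\Dom\bigl(\nabla_{\wt{\psi}}^{1/2}\bigr).
\]
The Heinz--Kato inequality (\cite{Kato}) says that if $A_1,A_2$ are positive self-adjoint operators and $S$ is a contraction with $\|A_2S\Xi\|\leq\|A_1\Xi\|$ on $\Dom(A_1)$, then $\|A_2^{1/2}S\Xi\|\leq\|A_1^{1/2}\Xi\|$ on $\Dom(A_1^{1/2})$. We apply it to $\Xi=u\tens\eta=\Lambda_{\wt{\psi}}(a\tens\I)$ and obtain
\begin{equation}\label{eq:monotone}
\bigl\|\nabla_{\wt{\chi}}^{1/4}(u\tens\xi\tens\zeta)\bigr\|^2\leq\bigl\|\nabla_{\wt{\psi}}^{1/4}(u\tens\eta)\bigr\|^2.
\end{equation}

Both sides of \eqref{eq:monotone} can be computed. We have
\[
T_{\wt{\psi}}(u\tens\eta)=\Lambda_{\wt{\psi}}(a^*\tens\I)=\hh{J}\hh{\nabla}^{1/2}u\tens\eta
\]
and $J_\BB\eta=\eta$. So Proposition \ref{prop:standard} gives
\[
\nabla_{\wt{\psi}}^{1/2}(u\tens\eta)=J_{\wt{\psi}}T_{\wt{\psi}}(u\tens\eta)=U^*\bigl(\hh{\nabla}^{1/2}u\tens\eta\bigr),
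\]
and the right hand side of \eqref{eq:monotone} equals $\is{\eta}{(\omega\tens\id)(U^*)\eta}$. The same computation applies to the inclusion of $\AAA$ into $\AAA\times\BB$, whose bicharacter is $\ww^\AAA\tens\I$. It shows that the left hand side of \eqref{eq:monotone} equals
\[
c=\is{\xi}{(\omega\tens\id)\bigl((\ww^\AAA)^*\bigr)\xi}.
\]
This number does not depend on $\nu$. It is strictly positive because $\nabla_{\wt{\chi}}$ is injective.
\end{proof}

\subsection{Proper homomorphisms}\label{sect:proper}\hspace*{\fill}

In this section we assume \eqref{eq:proper}. We keep the state $\theta$ fixed and let $\nu$ tend to an arbitrary state.

\begin{lemma}\label{lem:nonsingular}
For every state $\nu$ on $\C_0(\BB)$ the state $\theta*\nu$ is not singular.
\end{lemma}

\begin{proof}
Let $\omega$ and $c$ be as in Proposition \ref{prop:uniform}. By \eqref{eq:proper} the operator $(\omega\tens\id)(U^*)=\bigl((\overline{\omega}\tens\id)U\bigr)^*$ belongs to $\C_0(\hh{\BB})$. Every normal functional on $\Linf(\BB)$ is a vector functional, so there are $p,q\in\Ltwo(\BB)$ such that
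\begin{equation}\label{eq:approx}
\bigl\|(\omega\tens\id)(U^*)-(\omega_{p,q}\tens\id)\bigl((\ww^\BB)^*\bigr)\bigr\|\leq\tfrac{c}{2}.
\end{equation}

Assume first that $\nu$ is a faithful normal state. Put $\psi=\theta*\nu$ and let $\eta$ be its standard vector. Proposition \ref{prop:uniform} and \eqref{eq:approx} give
\[
\tfrac{c}{2}\leq\bigl|\is{\ww^\BB(p\tens\eta)}{q\tens\eta}\bigr|.
\]
Take $e\in\C_0(\BB)$ with $0\leq e\leq\I$ and write the last occurrence of $\eta$ as $e\eta+(\I-e)\eta$. By \eqref{eq:W} we have $\bigl\|(\I\tens e)\ww^\BB(p\tens\eta)\bigr\|^2=(\omega_{p,p}\tens\psi)\Delta_\BB(e^2)$, so the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:key}
\tfrac{c}{2}\leq\|q\|\bigl((\omega_{p,p}\tens\psi)\Delta_\BB(e^2)\bigr)^{1/2}+\|p\|\|q\|\bigl(1-2\psi(e)+\psi(e^2)\bigr)^{1/2}.
\end{equation}

The right hand side of \eqref{eq:key} depends only on the values of $\psi$ at $e$, $e^2$ and $(\omega_{p,p}\tens\id)\Delta_\BB(e^2)$, all of which lie in $\C_0(\BB)$. Hence it is a weak$^*$ continuous function of $\nu\in\C_0(\BB)^*$. Faithful normal states are weak$^*$ dense in the set of states on $\C_0(\BB)$, so \eqref{eq:key} holds with $\psi=\theta*\nu$ for every state $\nu$.

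Now suppose that such a $\psi$ is singular. The functional $\psi'=(\omega_{p,p}\tens\psi)\comp\Delta_\BB$ is normal, because $\Lone(\BB)$ is an ideal in $\C_0(\BB)^*$. By the Kaplansky density theorem we can let $e$ converge to $\I-z_\BB$ in the $\sigma$-strong topology of $\C_0(\BB)^{**}$. Then $\psi'(e^2)$ tends to $\psi'(\I-z_\BB)=0$, and $1-2\psi(e)+\psi(e^2)$ tends to $\psi(z_\BB)=0$. This contradicts \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:proper}]
Let $\sigma$ act on $\cK$ and put $\rho=(\id\tens\sigma)\comp\alpha$. The range of $\rho$ lies in $\Linf(\AAA)\vtens\B(\cK)$, and hence so does the projection $P=\rho^{**}(z_\BB)$. We have to show that $P=\I$.

By \eqref{eq:alpha2} we have $(\Delta_\AAA\tens\id)\comp\rho=(\id\tens\rho)\comp\alpha$ on $\C_0(\BB)$. Since $\Delta_\AAA\tens\id$ is normal, the largest normal subrepresentation of the left hand side is given by the projection $(\Delta_\AAA\tens\id)(P)$. The projection $\I\tens P$ reduces the right hand side to $(\id\tens\rho_P)\comp\alpha$, where $\rho_P=\rho(\cdot)P$. This subrepresentation is normal, because $\rho_P$ and $\alpha$ are normal. Therefore
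\[
P_{23}\leq(\Delta_\AAA\tens\id)(P)=(\ww^\AAA_{12})^*P_{23}\ww^\AAA_{12},
\]
which means that $(\I-P)_{23}\ww^\AAA_{12}P_{23}=0$. Slicing off the first leg we find that $(\I-P)(y\tens\I)P=0$ for all $y\in\C_0(\hh{\AAA})$. This algebra is self-adjoint, so $P$ commutes with $\Linf(\hh{\AAA})\tens\I$. As $\Linf(\AAA)\cap\Linf(\hh{\AAA})'=\CC\I$, we conclude that $P=\I\tens P_0$ for a projection $P_0\in\B(\cK)$.

If $P_0\neq\I$, choose a unit vector $v\in\ker P_0$ and put $\nu=\omega_{v,v}\comp\sigma$. Then $\theta*\nu=(\theta\tens\omega_{v,v})\comp\rho$, so that
\[
(\theta*\nu)(z_\BB)=(\theta\tens\omega_{v,v})(P)=0.
\]
This is impossible by Lemma \ref{lem:nonsingular}.
\end{proof}

\subsection{Closed subgroups}\label{sect:closed}\hspace*{\fill}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications \eqref{main1} $\Rightarrow$ \eqref{main2} $\Rightarrow$ \eqref{main3} follow from the definitions. Assume \eqref{main3} and put $\AAA=\hh{\GG}$, $\BB=\hh{\HH}$. By \eqref{eq:slices} the slices $(\omega\tens\id)U$ form a dense subspace of $\C_0(\HH)$. In particular \eqref{eq:proper} holds.

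By assumption there is a non-zero non-degenerate representation $\varrho$ of $\C_0^\uu(\AAA)$ such that $\varrho\comp\gamma^\uu=\sigma\comp r_\BB$ for a representation $\sigma$ of $\C_0(\BB)$. Fell's absorption principle (\cite[Proposition 6.2]{Kustermans} applied to the opposite of $\AAA$) provides a unitary $Z$ such that
\[
(r_\AAA\tens\varrho)\Delta_\AAA^\uu(a)=Z\bigl(r_\AAA(a)\tens\I\bigr)Z^*,\qquad a\in\M\bigl(\C_0^\uu(\AAA)\bigr).
\]
Together with \eqref{eq:alpha1} this gives, for $b\in\C_0^\uu(\BB)$,
\[
(\id\tens\sigma)\alpha\bigl(r_\BB(b)\bigr)=\bigl(\gamma\tens(\varrho\comp\gamma^\uu)\bigr)\Delta_\BB^\uu(b)
=(r_\AAA\tens\varrho)\Delta_\AAA^\uu\bigl(\gamma^\uu(b)\bigr)=Z\bigl(\gamma(b)\tens\I\bigr)Z^*.
\]
By Theorem \ref{thm:proper} the representation $(\id\tens\sigma)\comp\alpha$ is normal. Hence $\gamma=\overline{\gamma}\comp r_\BB$ for a normal unital $*$-homomorphism $\overline{\gamma}\colon\Linf(\BB)\to\Linf(\AAA)$. By normality, $\overline{\gamma}$ intertwines the coproducts and $\alpha=(\overline{\gamma}\tens\id)\comp\Delta_\BB$.

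It remains to check that $\overline{\gamma}$ is injective. Write its kernel as $\Linf(\BB)(\I-s)$ with $s$ a central projection. Then $\overline{\gamma}(s)=\I$ and
\[
(\id\tens\overline{\gamma})\alpha(s)=\Delta_\AAA\bigl(\overline{\gamma}(s)\bigr)=\I.
\]
Since $\id\tens\overline{\gamma}$ is injective on $\Linf(\AAA)\vtens\Linf(\BB)s$, it follows that $\I\tens s\leq\alpha(s)=U^*(\I\tens s)U$. Thus $(\I-s)\bigl((\omega\tens\id)U\bigr)s=0$ for all $\omega\in\Lone(\AAA)$. These slices are dense in the self-adjoint algebra $\C_0(\hh{\BB})$, so $s\in\Linf(\BB)\cap\Linf(\hh{\BB})'=\CC\I$. As $s\neq0$, we get $s=\I$.
\end{proof}

\section{Examples}\label{sect:examples}

\subsection{Subgroups with coamenable dual}\hspace*{\fill}

Passing to preduals in Corollary \ref{cor:coamenable} gives a quantum version of the theorem of Herz: if $\hh{\HH}$ is coamenable and $\pi\colon\C_0^\uu(\GG)\to\C_0^\uu(\HH)$ is a surjection intertwining the coproducts, then restriction is a quotient map from the Fourier algebra $\Lone(\hh{\GG})$ onto $\Lone(\hh{\HH})$. By \cite{KKS} the action of $\HH$ on $\Linf(\GG)$ is then integrable.

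\begin{example}
Corollary \ref{cor:coamenable} applies, for every $\GG$, to the following quantum groups $\HH$.
\begin{enumerate}
\item Compact quantum groups and duals of locally compact groups, since discrete quantum groups and classical groups are coamenable. The compact case was known (\cite{DKSS}).
\item Duals of coamenable compact quantum groups, in particular the duals of the $q$-deformations $G_q$ (\cite[Theorem 2.7.14]{NeshveyevTuset}).
\item The quantum $\operatorname{E}(2)$ group and its dual, both of which are coamenable (\cite{Jacobs}).
\end{enumerate}
\end{example}

\subsection{The remaining case}\label{sect:limits}\hspace*{\fill}

Suppose that $\HH$ is closed in $\GG$ in the sense of Woronowicz, but not in the sense of Vaes. The restriction of the regular representation of $\GG$ then has coefficients in $\C_0(\HH)$, and its tensor square is equivalent to a multiple of itself. By Theorem \ref{thm:proper} its tensor product with any tempered representation is contained in a multiple of the regular one, and by Theorem \ref{thm:main} it is not tempered. The following example shows that these properties alone are not contradictory.

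\begin{example}
Let $\mathbb{F}_\infty$ be the free group on generators $g_1,g_2,\dotsc$ and put $\eps_n=1/\log(n+8)<\tfrac{1}{2}$. For a reduced word $g=g_{n_1}^{\pm1}\dotsm g_{n_k}^{\pm1}$ define $f(g)=\eps_{n_1}\dotsm\eps_{n_k}$. This function vanishes at infinity. It is positive definite, because $-\log f$ comes from an invariant metric on the Cayley tree. Let $\pi_f$ be the associated representation and put $\Pi=\bigoplus_{m\geq1}\pi_f^{\tens m}$. The coefficients of $\Pi$ vanish at infinity, and $\Pi\tens\Pi$ is contained in a multiple of $\Pi$.

By the inequality of Haagerup (\cite{Haagerup}), every normalized positive definite function $\nu$ associated with a tempered representation satisfies
\[
\sum_{|g|=k}|\nu(g)|^2\leq(k+1)^2,\qquad k\in\NN.
\]
Since $f(g)\leq2^{-|g|}$, each product $f^m\nu$ is square summable. Hence $\Pi\tens\sigma$ is contained in a multiple of the regular representation for every tempered $\sigma$. On the other hand $\sum_n\eps_n^{2m}=+\infty$, so the same inequality with $k=1$ shows that no $\pi_f^{\tens m}$ is tempered.
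\end{example}

This is not a counterexample to Question \ref{q:main}, whose answer is positive for classical subgroups. It shows that a positive answer for all $\HH$ would require information about $\GG$ beyond the conclusion of Theorem \ref{thm:proper}.

\end{document}
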